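\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\om}{\omega}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newcommand{\pf}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Signatures, holonomy and classification\\[4pt]
of hyper-K\"ahler symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
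\end{center}
\vskip 0.6cm
\begin{quote}
\centerline{\bf Abstract}
We determine all signatures of indecomposable simply connected hyper-K\"ahler
symmetric spaces. For $1\le k\le l$ the signature $(4k,4l)$ occurs if and only if
$l-k\le k(k+1)(2k+1)/3$ and $(k,l)\neq(1,2),(2,3),(3,4)$.
Every nilpotent Lie algebra embeds into the holonomy algebra of such a space, so
the nilindex and the derived length of the holonomy are unbounded.
The simply connected hyper-K\"ahler symmetric spaces with at most $4r$ independent
parallel vector fields correspond bijectively to the orbits of a unipotent extension
of $\GL(r,\bH)$ on a finite-dimensional vector space. For index at most $12$ we
describe the orbits by a quartic and a cubic polynomial.
\end{quote}

\section{Introduction}

A pseudo-Riemannian symmetric space is hyper-K\"ahler if it carries three parallel
orthogonal complex structures $J_1,J_2,J_3=J_1J_2$. Its signature is then of the
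form $(4k,4l)$. We list the negative directions first and call $4k$ the index.
Throughout the paper symmetric spaces are simply connected and isomorphisms are
triholomorphic isometries.

Alekseevsky and Cort\'es \cite{AC} encoded such a space by a quartic form $S$ on a
symplectic vector space, subject to a system of quadratic equations. Their main
theorem asserts that a space without flat factor has signature $(4m,4m)$ and
commutative holonomy, and that these spaces are parametrized by
$\GL(m,\bH)$-orbits of quartics in $2m$ variables. The encoding and the
construction of these examples are correct, but the list is incomplete.
Kath and Olbrich \cite{KO1} found indecomposable spaces of signature
$(4n+4,4n+12)$ with non-commutative holonomy. They proved that the transvection
algebra is always nilpotent, and gave a classification scheme in terms of the
quadratic cohomology of auxiliary nilpotent Lie algebras. They also classified the
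spaces of index $4$, where the non-flat indecomposable ones have signature $(4,4)$
or $(4,12)$; see also Bezvitnaya \cite{Be}.

Further examples appear in the survey \cite[Example 4.12]{KO2}. The survey notes
that the examples presented there have nilindex at most $5$. It also announces a
structure theorem, and the nilindices $3$ and $5$ are tabulated in
\cite[Corollary 4.13]{KO2}. We do not use that announcement. As we shall see, no
bound on the nilindex holds in all dimensions.

In this paper we replace each of the three assertions of \cite{AC} by a statement
which covers all hyper-K\"ahler symmetric spaces. The main result is the complete
list of signatures, see Theorem \ref{sigThm}.

\medskip\noindent
{\it Let $1\le k\le l$. There is an indecomposable hyper-K\"ahler symmetric space
of signature $(4k,4l)$ if and only if
\[ l-k\le \frac{k(k+1)(2k+1)}{3}\quad\mbox{and}\quad
(k,l)\notin\{(1,2),(2,3),(3,4)\}\, . \]
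The same list results if one only requires that there is no flat factor.}
\medskip

For the holonomy we show that a real Lie algebra embeds into the holonomy algebra
of an indecomposable hyper-K\"ahler symmetric space if and only if it is nilpotent
(Theorem \ref{holThm}).

For the parametrization we construct, for every $r$, a finite-dimensional real
vector space $B_r$ with a linear action of a group $G_r=\GL(r,\bH)\ltimes U_r$,
where $U_r$ is unipotent. The orbits correspond bijectively to the spaces with at
most $4r$ independent parallel vector fields (Theorem \ref{orbThm}). No equation is
imposed on the elements of $B_r$, and the quartics of \cite{AC} form one graded
summand of it. This is a classification by orbits and not a list of normal forms;
we do not compute all summands of $B_r$. In index at most $12$ two explicit
summands suffice (Theorem \ref{lowThm}), which extends the classification in index
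$4$ to the indices $8$ and $12$.

Several ideas come from elsewhere. We view $S$ as a totally symmetric triple
product. Such products are the odd counterpart of Filippov's $3$-Lie algebras
\cite{Fi} and occur as quaternionic triple systems in \cite{ME}. The examples of
Section \ref{holSec} are Grassmann envelopes of the Lorentzian $3$-Lie algebras
known from the theory of membranes, see \cite{GMR,ME}. Benito, de-la-Concepci\'on
and Laliena \cite{BCL} classify nilpotent metric Lie algebras by invariant forms
on free nilpotent algebras. We use the same principle; the additional point is that
our free objects are finite-dimensional without any truncation. Finally, the spaces
of nilindex at most $5$ in Section \ref{lowSec} can also be obtained by the
extension procedure of \cite{KO1}, and some of them appear in \cite{KO1,KO2}.

\section{Hyper-K\"ahler symmetric spaces and cubic systems}
\subsection{Basic facts}

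A {\bf quaternionic vector space} is a complex vector space with an antilinear map
$j$ such that $j^2=-1$. Quaternionic subspaces are $j$-invariant complex subspaces.
We write $\dim$ for the complex dimension and $\dim_{\bH}=\frac12\dim$.
Quaternionic lines and planes have $\dim_{\bH}=1$ and $2$.

A multilinear form $T$ in an even number of variables is {\bf real} if
$T(jx,jy,\dots)=\overline{T(x,y,\dots)}$. A real skew form $\om$ defines the
Hermitian form $\om(\cdot,j\cdot)$. We call $\om$ definite or semidefinite if this
Hermitian form is. We say that $\om$ has {\bf type} $(k,l)$ if maximal negative and
positive definite quaternionic subspaces have $\dim_{\bH}=k$ and $l$.

Let $E$ be a quaternionic vector space with a real symplectic form $\om$ of type
$(k,l)$ and a real symmetric $4$-linear form $S$. Define a symmetric triple product
and endomorphisms $D_{x,y}\in{\rm sp}(E)$ by
\begin{equation}\label{prodEq}
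\om((x,y,z),w)=S(x,y,z,w)\, ,\qquad D_{x,y}z=(x,y,z)\, .
\end{equation}
Let $(H,\om_H)$ be the standard symplectic plane $\bC^2$. We use two known results.

\begin{Prop}\label{basicProp}
\begin{enumerate}
\item[(i)] {\rm \cite[Theorem 1 and Section 5]{AC}} Isomorphism classes of
hyper-K\"ahler symmetric spaces of signature $(4k,4l)$ correspond bijectively to
isomorphism classes of data $(E,j,\om,S)$ as above such that all $D_{x,y}$
annihilate $S$. The transvection algebra $\fg$ is a real form of
\begin{equation}\label{lieEq}
L(E)=D_{E,E}\oplus H\otimes E\, ,\qquad
[h\otimes x,h'\otimes y]=\om_H(h,h')D_{x,y}\, ,
\end{equation}
where $D_{E,E}={\rm span}\{D_{x,y}\}$ acts on the factor $E$. The holonomy algebra
$\fh$ is the real form of $D_{E,E}$ consisting of the elements which commute with $j$.
\item[(ii)] {\rm \cite[Corollary 2.4]{KO1}} The Lie algebra $\fg$ is nilpotent.
\end{enumerate}
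\end{Prop}

Part (i) is not affected by the error in \cite{AC}, which concerns Theorem 3 of
that paper; compare \cite[Section 5]{KO1}. Products of hyper-K\"ahler symmetric
spaces correspond to orthogonal direct sums of data. A space is
{\bf indecomposable} if it is not such a product in a nontrivial way. For non-flat
spaces this agrees with indecomposability in the sense of de Rham and Wu
\cite[Lemma 2.5]{KO1}.

\subsection{Cubic systems}

A {\bf cubic system} is a complex vector space $T$ with a symmetric trilinear
product such that
\begin{equation}\label{cubEq}
(y,x,x^3)=0\quad\mbox{for all }x,y\in T\, ,\qquad\mbox{where } x^3:=(x,x,x)\, .
\end{equation}
A skew bilinear form $\varphi$ on $T$ is {\bf invariant} if
$\varphi((x,y,z),w)$ is symmetric in all four arguments.

\begin{Lem}\label{diffLem}
Let $C$ be a symmetric trilinear map with values in a space with a skew form $\om$.
If $\om(C(x,x,x),C(x,x,y))=0$ for all $x,y$, then for all $x,y,z$
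\[ \om(C(x,x,x),C(x,y,z))=0\, ,\qquad \om(C(x,x,z),C(x,x,y))=0\, . \]
\end{Lem}

\pf Differentiating in $x$ in the direction $z$ shows that twice the first
expression plus three times the second is zero. The first is symmetric in $y,z$
and the second is skew. \qed

\begin{Lem}\label{idLem}
\begin{enumerate}
\item[(i)] A symmetric trilinear product satisfies (\ref{cubEq}) if and only if all
$D_{x,y}$ are derivations. In that case $D_{x,x}^2=0$ and $D_{x^3,x^3}=0$.
\item[(ii)] For the product (\ref{prodEq}), each of the conditions (\ref{cubEq}) and
\begin{equation}\label{legEq}
\om(x^3,(x,x,y))=0\quad\mbox{for all }x,y\in E
\end{equation}
holds if and only if all $D_{x,y}$ annihilate $S$.
\end{enumerate}
\end{Lem}

\pf (i) For vectors $x_1,\dots,x_5$ put $m_{ab}=(x_a,x_b,(x_c,x_d,x_e))$, where
$\{a,b,c,d,e\}=\{1,\dots,5\}$. The polarization of (\ref{cubEq}) is
\begin{equation}\label{polEq}
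R_a:=\sum_{b\ne a}m_{ab}=0\, .
\end{equation}
It implies the derivation rule, because
$2(m_{12}-m_{34}-m_{35}-m_{45})=R_1+R_2-R_3-R_4-R_5$.
Conversely, the derivation rule for $D_{x,x}(x,x,y)$ reads
$D_{x,x}^2y=2(x^3,x,y)+D_{x,x}^2y$, which is (\ref{cubEq}).
Further, $0=D_{y,x}x^3=3D_{x,x}^2y$. Finally, $D_{x,x^3}=0$ and $D_{x,x}x^3=0$ give
\[ 0=[D_{x,x},D_{x,x^3}]=D_{x^3,x^3}+D_{x,D_{x,x}x^3}=D_{x^3,x^3}\, . \]
(ii) An element of ${\rm sp}(E)$ annihilates $S$ if and only if it is a derivation.
Since $\om((y,x,x^3),z)=\om((x,y,z),x^3)$, the equivalence of (\ref{cubEq}) and
(\ref{legEq}) follows from Lemma \ref{diffLem}. \qed

For any cubic system $T$ the formula (\ref{lieEq}) defines a Lie algebra $L(T)$.
Indeed, the $D_{x,y}$ are derivations, and the Jacobi identity for three elements
of $H\otimes T$ holds because the cyclic sum of $\om_H(h,h')h''$ is zero.

\begin{Lem}\label{combLem}
In a cubic system, any product of $n$ elements of a subspace $V$ is a linear
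combination of elements $D_{v_1,v_2}D_{v_3,v_4}\cdots D_{v_{n-2},v_{n-1}}v_n$ with
$v_i\in V$.
\end{Lem}

\pf If $w$ is such a product, then $h\otimes w$ is a commutator of $n$ elements of
$H\otimes V$. It is therefore a combination of commutators
$[y_1,[y_2,\dots,y_n]\dots]$ with $y_i\in H\otimes V$. Now use repeatedly
$[h\otimes a,[h'\otimes b,h''\otimes u]]=-\om_H(h',h'')\,h\otimes D_{a,b}u$. \qed

For odd $n$ let $T^n$ be the span of all products of at least $n$ elements. By
Lemma \ref{combLem}, $T^{n+2}=(T,T,T^n)$.

A {\bf hyper-K\"ahler system} is a finite-dimensional cubic system $E$ with a
quaternionic structure $j$ which preserves the product and a real invariant
symplectic form $\om$. By Proposition \ref{basicProp} and Lemma \ref{idLem}, these
systems correspond to the hyper-K\"ahler symmetric spaces, and $E^n=0$ for large
$n$. In particular, any subspace which maps onto $E/E^3$ generates $E$.

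The {\bf centre}
\[ Z=\{z\in E\,|\,(E,E,z)=0\}=(E^3)^\perp \]
is the space of $\fh$-invariant vectors. Hence the parallel vector fields form a
real vector space of dimension $4\dim_{\bH}Z=4\dim_{\bH}E/E^3$. A flat factor is
given by a nonzero nondegenerate quaternionic subspace of $Z$. Thus {\it there is
no flat factor if and only if $Z$ is isotropic.}

\begin{Lem}\label{isoLem}
Let $A$ be a quaternionic vector space with a real symplectic form $\om$ of type
$(p,p')$. Let $\fh$ act on $A$, preserving $\om$ and commuting with $j$, with
$\fh^nA=0$ for large $n$. Then there is an $\fh$-invariant isotropic quaternionic
subspace $I$ such that $\fh I^\perp\subset I$ and $I^\perp/I$ is definite.
In particular $\dim_{\bH}I=\min(p,p')$.
\end{Lem}

\pf Take a maximal invariant isotropic quaternionic subspace $I$ and put
$A_0=I^\perp/I$. Suppose that $\fh A_0\neq0$. The last nonzero space $\fh^sA_0$
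lies in $\fh A_0$ and is annihilated by $\fh$. It is therefore isotropic, contrary
to maximality. So $\fh A_0=0$. By maximality again, $A_0$ contains no isotropic
quaternionic line, which means that it is definite. \qed

\section{Classification of hyper-K\"ahler symmetric spaces}
\subsection{Free cubic systems}

Let $F=F(V)=F_1\oplus F_3\oplus F_5\oplus\cdots$ be the free cubic system on a
finite-dimensional complex vector space $V$, graded by the number of factors.
Thus $F_1=V$ and $F_3=S^3V$. We need the theorem of Kostrikin and Zelmanov
\cite{KZ}, in the following form: {\it a Lie algebra over a field of characteristic
zero which is generated by finitely many elements $c$ with $(\ad c)^2=0$ is
nilpotent.}

\begin{Prop}\label{finProp}
The system $F(V)$ is finite-dimensional.
\end{Prop}

\pf Put $n=\dim V$, $I=F^3$ and $J=(I,I,I)$. The spaces $I$ and $J$ are graded and
stable under all $D_{x,y}$. We first show that $F_m\subset J$ for large $m$.

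Let $\fd$ be the span of the operators induced on $I/J$ by the $D_{x,w}$ with
$x\in F$ and $w\in I$. As $D_{I,I}$ acts trivially, it suffices to take $x\in V$.
For $a,b\in V$ and $w,w',w''\in I$, apply the derivation $D_{w,w'}$ to
$(a,b,w'')\in I$. This gives
\[ D_{b,w''}D_{a,w}w'+D_{a,w''}D_{b,w}w'\in J\, . \]
Hence the operator $D_{a_1,w_1}\cdots D_{a_s,w_s}$ on $I/J$ is alternating in
$a_1,\dots,a_s\in V$, and so $\fd^{n+1}=0$.

Let $R$ be the unital algebra of operators on $I/J$ generated by $\fd$ and
$D_{V,V}$. Since $[D_{V,V},\fd]\subset\fd$, the space $\fd R$ is a two-sided ideal
and $(\fd R)^{n+1}=0$. The space $D_{V,V}$ is spanned by $\nu=n(n+1)/2$ operators
$D_{v,v}$. These have square zero and commute modulo $\fd$. Therefore a product of
$\nu+1$ elements of $D_{V,V}$ lies in $\fd R$, and a product of $(\nu+1)(n+1)$ of
them is zero on $I/J$. Lemma \ref{combLem} now gives $F_m\subset J$ for large $m$.

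By induction on the degree, the cubic system $I$ is finitely generated. As a vector
space it is spanned by cubes, so it is generated by finitely many cubes $c_i$.
By Lemma \ref{idLem} we have $D_{c_i,c_i}=0$. For $c=h\otimes c_i\in L(F)$ it
follows that
\[ (\ad c)^2(h'\otimes y)=-\om_H(h,h')\,h\otimes D_{c_i,c_i}y=0\, ,\qquad
(\ad c)^2D=-[h\otimes c_i,h\otimes Dc_i]=0\, . \]
Let $h$ run through a basis of $H$. The Lie algebra generated by the elements
$h\otimes c_i$ is nilpotent by \cite{KZ}, hence finite-dimensional. It contains
$H\otimes I$. \qed

\begin{Lem}\label{twoLem}
If $\dim V=2$, then $F_7=0$.
\end{Lem}

\pf Let $z,y$ be any basis of $V$. A product of five basis vectors in which one of
them occurs at least four times is zero, by (\ref{cubEq}) and Lemma \ref{idLem}.
The derivation rule and (\ref{polEq}) give
\begin{align*}
D_{y,y}z^3&=3D_{z,z}(z,y,y)=-3D_{z,y}(z,z,y)\, ,\\
D_{z,z}y^3&=3D_{y,y}(y,z,z)=-3D_{z,y}(y,y,z)\, .
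\end{align*}
So $F_5\subset D_{z,z}F_3$ and $D_{z,z}F_5=0$. This holds for all $z$, and Lemma
\ref{combLem} gives $F_7=0$. \qed

\subsection{The classification by orbits}

Let $V=\bH^r=\bC^{2r}$ and $F=F(V)$. The map $j$ extends to a quaternionic
structure on $F$ which preserves the product. Let $G_r$ be the group of
automorphisms of $F$ which commute with $j$. Its elements are given by the
$\bH$-linear maps $V\to F$ with invertible $V$-component. Hence
$G_r=\GL(r,\bH)\ltimes U_r$, where the unipotent group $U_r$ is parametrized by
${\rm Hom}_{\bH}(V,F^3)$.

Let $B_r$ be the real vector space of real invariant forms on $F$. It is
finite-dimensional by Proposition \ref{finProp}. For $\varphi\in B_r$ the kernel is
a $j$-invariant ideal, since $\varphi((x,y,z),w)=\varphi((x,y,w),z)$. Thus
$E_\varphi=F/\ker\varphi$ is a hyper-K\"ahler system. We denote the associated
symmetric space by $M_\varphi$.

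\begin{Th}\label{orbThm}
The assignment $\varphi\mapsto M_\varphi$ induces a bijection between the
$G_r$-orbits in $B_r$ and the isomorphism classes of hyper-K\"ahler symmetric
spaces with at most $4r$ linearly independent parallel vector fields.
\end{Th}

\pf The condition on parallel vector fields says that $s=\dim_{\bH}E/E^3\le r$,
and it holds for every $E_\varphi$. Conversely, if it holds for $E$, choose an
$\bH$-linear map $V\to E$ which is onto modulo $E^3$. It extends to an epimorphism
$\pi:F\to E$, and $E\cong E_\varphi$ for $\varphi=\pi^*\om$.

Forms in the same orbit clearly give isomorphic systems. For the converse it is
enough to show that any two epimorphisms $F\to E$ which commute with $j$ differ by
an element of $G_r$. Fix an $\bH$-basis $v_1,\dots,v_r$ of $V$ and elements
$e_1,\dots,e_s\in E$ which form an $\bH$-basis modulo $E^3$. Define $\pi_0$ by
$\pi_0v_i=e_i$ for $i\le s$ and $\pi_0v_i=0$ for $i>s$.

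Given an epimorphism $\pi$, choose $u_i\in\pi^{-1}(e_i)$ for $i\le s$. Since
$\pi(F^3)=E^3$, the space $\ker\pi$ maps onto the kernel of $F/F^3\to E/E^3$. We can
therefore add $u_{s+1},\dots,u_r\in\ker\pi$ to obtain an $\bH$-basis modulo $F^3$.
The element $g\in G_r$ with $gv_i=u_i$ satisfies $\pi g=\pi_0$. \qed

\begin{Cor}
The dimension of a hyper-K\"ahler symmetric space is bounded in terms of the number
of its independent parallel vector fields.
\end{Cor}

\noindent{\bf Remark 1:} We have $B_r=B_r^2\oplus B_r^4\oplus B_r^6\oplus\cdots$,
where the forms in $B_r^m$ pair $F_a$ with $F_b$ only if $a+b=m$. The space $B_r^4$
consists of the real quartics on $V$ and yields the spaces of \cite{AC}.
If $j$ is omitted, the same proof classifies the complex hyper-K\"ahler symmetric
spaces of \cite[Theorem 2]{AC}. The nilpotency needed in that case follows from
Proposition \ref{finProp}.

\section{Holonomy of hyper-K\"ahler symmetric spaces}\label{holSec}

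\noindent{\bf Example 1:} Let $\fs$ be a real semisimple Lie algebra with Killing
form $\langle\cdot,\cdot\rangle$. Let $\Lambda$ be the complex exterior algebra of
$W=\bH^m=\bC^{2m}$. Extend $j$ to an antilinear automorphism of $\Lambda$, and let
$\int:\Lambda\to\bC$ be the coefficient of a $j$-invariant element of top degree.
On $\fs\otimes_{\bR}\Lambda$ put
\[ [a\otimes\alpha,b\otimes\alpha']=[a,b]\otimes\alpha\alpha'\, ,\qquad
\langle a\otimes\alpha,b\otimes\alpha'\rangle=\langle a,b\rangle\,\alpha\alpha'\, . \]
Let $\fp=\fs\otimes\Lambda^{\rm odd}$. This is a quaternionic vector space with the
real symplectic form $\int\langle X,Y\rangle$. On $\fp$ the expressions $[X,Y]$ and
$\langle[X,Y],Y'\rangle$ are totally symmetric. Moreover
\begin{equation}\label{jacEq}
\langle[X,X],[X,X]\rangle=\langle[[X,X],X],X\rangle=0\qquad(X\in\fp)\, ,
\end{equation}
by the Jacobi identity, since a product of three odd elements of $\Lambda$ is
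invariant under cyclic permutations.

Let $E=W\oplus\fp\oplus W^*$ be the orthogonal sum of $\fp$ and the hyperbolic space
$W\oplus W^*$, where $(j\xi)(ju)=\overline{\xi(u)}$ for $\xi\in W^*$. Define a real
quartic by
\[ S(x,x,x,x)=4\int\langle u[X,X],X\rangle\, ,\qquad x=u+X+\xi\, . \]
The only nonzero products are $(u,X,Y)=u[X,Y]\in\fp$ and
$(\fp,\fp,\fp)\subset W^*$. For $y=v+Y+\eta$ we find, modulo $W^*$,
\[ x^3\equiv3u[X,X]\, ,\qquad (x,x,y)\equiv v[X,X]+2u[X,Y]\, . \]
Since $uu=0$ in $\Lambda$, equation (\ref{jacEq}) gives
\[ \om(x^3,(x,x,y))=3\int uv\,\langle[X,X],[X,X]\rangle=0\, . \]
By Lemma \ref{idLem}, $E$ is a hyper-K\"ahler system.

\begin{Th}\label{holThm}
A finite-dimensional real Lie algebra is isomorphic to a subalgebra of the holonomy
algebra of an indecomposable hyper-K\"ahler symmetric space if and only if it is
nilpotent. In particular, the nilindex and the derived length of the holonomy
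algebra, and hence of the transvection algebra, are unbounded.
\end{Th}

\pf Necessity follows from Proposition \ref{basicProp}(ii). By the theorem of Ado
and Birkhoff, every nilpotent Lie algebra embeds into the algebra $\fn_m$ of real
strictly upper triangular $m\times m$ matrices for some $m\ge2$. It suffices to
treat $\fn_m$.

Take $\fs={\rm sl}(m,\bR)$ and $W=\bH^m$ in Example 1. The operator $D_{u,X}$ is
zero on $W\oplus W^*$ and equals $\ad(uX)$ on $\fp$. We obtain a homomorphism of
Lie algebras
\[ \fs\otimes(\Lambda^2\oplus\Lambda^4\oplus\dots\oplus\Lambda^{2m})
\longrightarrow D_{E,E}\, . \]
Its kernel is $\fs\otimes\Lambda^{2m}$, and it maps $j$-invariant elements into
$\fh$. For an $\bH$-basis $w_1,\dots,w_m$ of $W$, the element
$\sigma=\sum w_i\wedge jw_i$ is $j$-invariant and $\sigma^p\ne0$ for $p\le m$. Hence
the assignment
\[ e_{ab}\mapsto e_{ab}\otimes\sigma^{b-a}\qquad(1\le a<b\le m) \]
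on matrix units defines an embedding $\fn_m\to\fh$.

Now $\fh$ is the direct sum of the holonomy algebras of the indecomposable factors.
The projection to one of them is nonzero on the one-dimensional centre of $\fn_m$.
It is injective on $\fn_m$, because every nonzero ideal meets the centre. \qed

\noindent{\bf Remark 2:} The passage to subalgebras is necessary. By Lemma
\ref{idLem}, $\fh^{\bC}$ is spanned by elements $D$ with $D^2=0$, and these satisfy
$(\ad D)^3=0$. So the five-dimensional algebra with brackets $[e_1,e_i]=e_{i+1}$,
$i=2,3,4$, is not even a quotient of a holonomy algebra. In Example 1 the dimension
grows exponentially with the nilindex. We do not know whether this is unavoidable.

\section{Hyper-K\"ahler symmetric spaces of low index}\label{lowSec}
\subsection{Skew forms on the third symmetric power}

For a quaternionic vector space $V$, let $Q(V)$ be the space of real skew forms
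$\beta$ on $S^3V$ such that
\[ \beta(x^3,x^2y)=0\quad\mbox{for all }x,y\in V\, . \]
We identify $\beta$ with the polynomial $b(x,y)=\beta(x^3,y^3)$. By Lemma
\ref{diffLem}, $b(x,y+tx)=b(x,y)$. Since $b$ is skew, it is invariant under the
group $\SL(2,\bC)$ acting on pairs $(x,y)$. By the first fundamental theorem of
invariant theory,
\[ b(x,y)=P(x\wedge y) \]
for a homogeneous cubic polynomial $P$ on $\Lambda^2V$. Conversely, every such
polynomial with $b(jx,jy)=\overline{b(x,y)}$ defines an element of $Q(V)$, because
$b(x,x+ty)=t^3b(x,y)$.

The pairs $(x,jx)$ are the fixed points of the antilinear involution
$(x,y)\mapsto(-jy,jx)$. They are therefore Zariski dense in $V\times V$, and the
quaternionic lines are Zariski dense in the Grassmannian of two-dimensional
subspaces of $V$.

\begin{Lem}\label{planeLem}
Let $0\ne\beta\in Q(V)$. There is a quaternionic line $L$ with $b|_{L\times L}\ne0$.
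For any such $L$ the form $\beta$ is definite on the quaternionic plane $S^3L$.
\end{Lem}

\pf The first statement follows from density. The restriction $b|_{L\times L}$ is a
multiple of the cube of a real symplectic form on $L$. So the Hermitian form on
$S^3L$ is nonzero and invariant under $\Sp(1)$, which acts irreducibly. \qed

\noindent{\bf Example 2:} Let $V=V_1\oplus\dots\oplus V_r$ be a sum of quaternionic
lines. Let $\om_i$ be a positive definite real symplectic form on $V_i$, extended
by zero to $V$. The space $S^3V$ is the direct sum of the irreducible
$\Sp(1)^r$-modules $V_aV_bV_c$, $a\le b\le c$. Their quaternionic dimension is $2$,
$3$ or $4$, according as there are one, two or three distinct indices.
The polynomial $\om_a\om_b\om_c$ defines an element of $Q(V)$ whose kernel contains
all summands other than $V_aV_bV_c$. On $V_aV_bV_c$ it is positive definite, since
it is $\Sp(1)^r$-invariant and $(\om_a\om_b\om_c)(x,jx)>0$ for general $x$.

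\subsection{Spaces of nilindex at most five}

Let $V=\bH^r$, $\beta\in Q(V)$, and let $q$ be a real quartic on $V$. Put
$A=S^3V/\ker\beta$. Denote by $C(v,v',v'')\in A$ the class of $vv'v''$, and write
$C(v)=C(v,v,v)$. Let $U_\beta\subset S^3V^*$ be the space of the cubics
$\beta(C(\cdot),a)$, $a\in A$. On $E_{\beta,q}=V\oplus A\oplus V^*$ define, for
$x=v+a+\xi$ and $x'=v'+a'+\xi'$,
\begin{equation}\label{normEq}
\om(x,x')=\beta(a,a')+\xi(v')-\xi'(v)\, ,\qquad
S(x,x,x,x)=q(v)+4\beta(C(v),a)\, .
\end{equation}
Then $(x,x',x'')\equiv C(v,v',v'')$ modulo $V^*$. Hence (\ref{legEq}) is precisely
the condition $\beta\in Q(V)$, and $E_{\beta,q}$ is a hyper-K\"ahler system.
If $\beta$ has type $(p,p')$, the associated space $M_{\beta,q}$ has signature
\begin{equation}\label{typeEq}
(4(r+p),4(r+p'))\, .
\end{equation}

A vector is central if and only if the derivative of the quartic $S$ in its
direction is zero. By (\ref{normEq}), the centre equals $V^*$ if and only if the
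quaternionic subspace
\begin{equation}\label{regEq}
\{v\in V\,|\,C(v,V,V)=0,\ \partial_vq\in U_\beta\}
\end{equation}
is zero. In that case we call $(\beta,q)$ {\bf regular}, and $M_{\beta,q}$ has no
flat factor. We call two pairs $(\beta,q)$ and $(\beta',q')$ {\bf equivalent} if
they have the same $r$ and there is $g\in\GL(r,\bH)$ with
\[ g^*\beta'=\beta\, ,\qquad g^*q'-q\in V^*\cdot U_\beta\, . \]

\begin{Prop}\label{fiveProp}
The assignment $(\beta,q)\mapsto M_{\beta,q}$ induces a bijection between the
equivalence classes of regular pairs and the isomorphism classes of hyper-K\"ahler
symmetric spaces without flat factor for which $E^5\subset Z$. The last condition
means that $\fg$ has nilindex at most $5$.
\end{Prop}

\pf The sixth term of the lower central series of $L(E)$ is
$D_{E,E^5}\oplus H\otimes E^7$, which proves the last statement. In $E_{\beta,q}$ we
have $E^3\subset A\oplus V^*$ and $E^5\subset V^*$.

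Conversely, let $Z$ be isotropic and $E^5\subset Z$. Choose an isotropic
quaternionic complement $V$ to $Z^\perp=E^3$, and put $A=(V\oplus Z)^\perp$. Then
$E=V\oplus A\oplus Z$ and $Z\cong V^*$. The form $S$ vanishes if one argument lies
in $Z$. It also vanishes if two arguments lie in $A$, because $(E,E,A)\subset Z$.
Hence $S$ has the form (\ref{normEq}), where $q=S|_V$ and $C$ is the $A$-component
of the product on $V$. The map $C:S^3V\to A$ is onto since $E^3=A\oplus Z$. By
(\ref{legEq}), $\beta=C^*\om$ lies in $Q(V)$. The pair is regular since $Z$ is the
centre.

It remains to see how the pair depends on the choices. The form $\beta$ is
canonically defined on $S^3(E/E^3)$, and the identification $E/E^3\cong\bH^r$ is
unique up to $\GL(r,\bH)$. Any other complement has the form
$\{v+\lambda v+\mu v\}$ with $\bH$-linear maps $\lambda:V\to A$ and $\mu:V\to Z$.
For every $\lambda$ one can choose $\mu$ to make this complement isotropic.
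The quartic $q$ is then replaced by $q+4\beta(C(v),\lambda v)$. For complex linear
$\lambda$ the added terms fill $V^*\cdot U_\beta$. Taking real parts, we see that
the $\bH$-linear maps $\lambda$ give exactly the real elements of this space. \qed

\subsection{Spaces of index at most twelve}

\begin{Lem}\label{syzLem}
Let $f_1,f_2$ be linearly independent cubic forms and $G_1,G_2$ symmetric bilinear
forms on a complex vector space. If $f_1(x)G_1(x,y)+f_2(x)G_2(x,y)=0$ for all $x,y$,
then $G_1=G_2=0$.
\end{Lem}

\pf Cancel the common factor of $f_1$ and $f_2$ to get coprime forms $g_1,g_2$ of
the same positive degree. Then $g_2$ divides $G_1(\cdot,y)$ and $g_1$ divides
$G_2(\cdot,y)$. Unless $G_1=G_2=0$, the $g_i$ are independent linear forms, and
$G_1=g_2\otimes\lambda$, $G_2=-g_1\otimes\lambda$ for a linear form $\lambda\neq0$.
By symmetry $\lambda$ is proportional to both $g_1$ and $g_2$, which is
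impossible. \qed

\begin{Th}\label{lowThm}
Let $1\le k\le3$. The hyper-K\"ahler symmetric spaces of signature $(4k,4l)$ without
flat factor are, up to isomorphism, exactly the spaces $M_{\beta,q}$, where
$1\le r\le k$ and $(\beta,q)$ is a regular pair on $\bH^r$ with $\beta$ of type
$(k-r,l-r)$. Two of them are isomorphic if and only if the pairs are equivalent.
\end{Th}

\pf By Proposition \ref{fiveProp} and (\ref{typeEq}) we only have to prove
$E^5\subset Z$. Let $r=\dim_{\bH}Z\geq1$. If $r=1$, then $E$ is generated by a
two-dimensional subspace, and $E^7=0$ by Lemma \ref{twoLem}.

Let $r\ge2$. We must show that $\fh$ acts trivially on $A=E^3/Z=Z^\perp/Z$. This
space has type $(k-r,l-r)$ with $k-r\le1$. Let $I\subset A$ be as in Lemma
\ref{isoLem}. If $I=0$ we are done. Otherwise $I$ is a quaternionic line. The
invariants of $\fh$ in $I$ form a nonzero quaternionic subspace, so $\fh I=0$.
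By duality $\fh A\subset I^\perp$.

The space $W=A/I^\perp$ is two-dimensional. The class $c(x)\in W$ of $x^3$ has two
linearly independent cubic forms as components, because the cubes span $E^3$.
Since $\fh I^\perp\subset I$, the product induces a trilinear map
\[ G:E\times E\times W\longrightarrow I^\perp/I\, . \]
It is symmetric in the first two arguments, and $G(y,x,c(x))=0$ by (\ref{cubEq}).
Lemma \ref{syzLem}, applied to each component, gives $G=0$. Thus $\fh A\subset I$,
and by duality $\fh I^\perp=0$. Now the product induces a map
$E\times E\times W\to I$ with the same two properties. It is zero by the same lemma,
so $\fh A=0$. \qed

\section{Signatures of hyper-K\"ahler symmetric spaces}

Put
\[ N(k)=\dim_{\bH}S^3\bC^{2k}=\frac12\binom{2k+2}{3}=\frac{k(k+1)(2k+1)}{3}\, . \]
Changing the sign of the metric interchanges $k$ and $l$, and definite spaces are
flat by Lemma \ref{isoLem}. The following theorem therefore covers all signatures.

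\begin{Th}\label{sigThm}
For $1\le k\le l$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is an indecomposable hyper-K\"ahler symmetric space of signature
$(4k,4l)$.
\item[(ii)] There is a hyper-K\"ahler symmetric space of signature $(4k,4l)$ without
flat factor.
\item[(iii)] $l-k\le N(k)$ and $(k,l)\notin\{(1,2),(2,3),(3,4)\}$.
\end{enumerate}
\end{Th}

For example, in index $8$ the possible values of $l\geq 2$ are $2$ and
$4,5,\dots,12$. In index $12$ the possible values of $l\ge3$ are $3$ and
$5,6,\dots,31$.

An indecomposable flat space has real dimension $4$, so (i) implies (ii). We prove
the inequality in Section \ref{boundSec} and the implication from (iii) to (i) in
Section \ref{exSec}. The three exceptions are treated in Section \ref{excSec}.

\subsection{The upper bound}\label{boundSec}

\begin{Prop}\label{boundProp}
A hyper-K\"ahler symmetric space of signature $(4k,4l)$, $k\le l$, without flat
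factor satisfies $l-k\le N(k)$.
\end{Prop}

\pf Apply Lemma \ref{isoLem} to $E$. Then $\dim E/I^\perp=2k$ and
$\dim I^\perp/I=2(l-k)$. For $a,a'\in I^\perp$ we have
$S(a,a',x,y)=\om(D_{x,y}a,a')=0$. Hence $a\mapsto S(a,\cdot,\cdot,\cdot)$ is a
linear map $I^\perp\to S^3(E/I^\perp)^*$. Its kernel $Z\cap I^\perp$ is quaternionic
and isotropic. Since $I^\perp/I$ is definite, this kernel lies in $I$. Therefore
$2(l-k)\le\dim S^3\bC^{2k}$. \qed

\subsection{Construction of all admissible signatures}\label{exSec}

\begin{Lem}\label{genLem}
Let $V=\bH^r$, $r\ge1$. For every $\beta\in Q(V)$ there is a real quartic $q$ such
that $(\beta,q)$ is regular and $M_{\beta,q}$ is indecomposable.
\end{Lem}

\pf If $r=1$, take any $q\ne0$. If the space (\ref{regEq}) were all of $V$, we would
have $C=0$, $U_\beta=0$ and $q=0$. So the pair is regular. It is indecomposable
because each factor contributes to $\dim_{\bH}Z=1$.

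Let $r\ge2$, and regard $q$ as a symmetric $4$-linear form. We choose $q$ such that
\begin{equation}\label{genEq}
q(V',V',V'',V'')\ne0
\end{equation}
for every decomposition $V=V'\oplus V''$ into nonzero quaternionic subspaces.
This is possible by a dimension count. The decompositions with quaternionic
dimensions $a$ and $b$ form a manifold of real dimension $8ab$. For each of them,
the real quartics violating (\ref{genEq}) form a linear subspace of real codimension
$a(2a+1)b(2b+1)\ge9ab$. The union of these subspaces has measure zero.

Suppose that (\ref{regEq}) contains a quaternionic line $L$. The cubics in $U_\beta$
are then constant along $L$. Thus $\partial_{v'}\partial_vq=0$ for $v,v'\in L$,
contrary to (\ref{genEq}). So the pair is regular.

Suppose that $E_{\beta,q}=E'\oplus E''$ is a nontrivial decomposition. Then
$V=E/E^3$ is the direct sum of the images $V'$ and $V''$ of the summands, and these
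are nonzero by nilpotency. Products with factors from both summands vanish, so
$C(V',V'',V)=0$. Let $x'\in E'$ and $x''\in E''$ have images $v'$ and $v''$. By
(\ref{normEq}),
\[ 0=S(x',x',x'',x'')=q(v',v',v'',v'')\, , \]
again contrary to (\ref{genEq}). \qed

\begin{Lem}\label{rankLem}
The space $Q(\bH^r)$ contains forms of type $(0,d)$ for $d=0$ and for all
$2\le d\le N(r)$. If $r\ge2$, it also contains a form of type $(2,3)$.
\end{Lem}

\pf We use the notation of Example 2. The form $\om_1^2\om_2-\om_1^3$ has type
$(2,3)$. A sum of distinct monomials $\om_a\om_b\om_c$ has type $(0,d)$, where $d$
is the sum of the corresponding quaternionic dimensions. This settles the case
$r=1$.

For $r=2$ the dimensions are $2,2,3,3$. Their total is $T=10$, and their partial
sums are all integers from $0$ to $T$ except $1$ and $T-1$. This property persists
when a further number $2$, $3$ or $4$ is added to the list. So for $r\ge2$ only
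$d=N(r)-1$ remains.

Choose nonzero $\xi_1\in V_1^*$ and $\xi_2\in V_2^*$. The polynomial
\[ \eta=(\xi_1\wedge\xi_2)^3+(j\xi_1\wedge j\xi_2)^3 \]
defines an element of $Q(V)$. As a skew form on $S^3V$, its first term is
$\xi_1^3\wedge\xi_2^3-3\,\xi_1^2\xi_2\wedge\xi_1\xi_2^2$. Hence $\eta$ pairs only
$V_1^3$ with $V_2^3$ and $V_1^2V_2$ with $V_1V_2^2$. The first of these pairings is
given by an $\bH$-linear map $B$ of quaternionic rank one. For $s,t>0$ consider
\[ b=\om_1^3+\om_2^3+s\eta+t(\om_1^2\om_2+\om_1\om_2^2)
+\sum_{a\le a'\le a'',\ a''\ge3}\om_a\om_{a'}\om_{a''}\, . \]
The subspaces $V_1^3\oplus V_2^3$ and $V_1^2V_2\oplus V_1V_2^2$ and the remaining
summands are mutually orthogonal. In orthonormal bases of $V_1^3$ and $V_2^3$, the
Hermitian form on the first subspace has the matrix
\[ \begin{pmatrix}1&sB\\ sB^*&1\end{pmatrix} . \]
For $s=1/\|B\|$ it is positive semidefinite and its kernel is a quaternionic line.
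For large $t$ the form is positive definite on the second subspace. It is positive
definite on the remaining summands, so its type is $(0,N(r)-1)$. \qed

Now assume (iii). If $l-k\ne1$, take $r=k$ and $\beta$ of type $(0,l-k)$. If
$l-k=1$, then $k\ge4$, and we take $r=k-2$ and $\beta$ of type $(2,3)$. In both
cases Lemma \ref{genLem} and (\ref{typeEq}) give an indecomposable space of
signature $(4k,4l)$. This proves (i).

\subsection{The exceptional signatures}\label{excSec}

Suppose that a space without flat factor has signature $(4k,4k+4)$ with $k\le3$.
By Theorem \ref{lowThm} there is a form $\beta\in Q(\bH^r)$ of type $(k-r,k+1-r)$
for some $1\le r\le k$. The case $r=k$ contradicts Lemma \ref{planeLem}. The case
$r=1<k$ is impossible because $N(1)=2$. There remains $k=3$, $r=2$, with $\beta$ of
type $(1,2)$. The next proposition excludes it and so completes the proof of
Theorem \ref{sigThm}.

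\begin{Prop}\label{sixProp}
Let $V=\bH^2$. Every $\beta\in Q(V)$ of complex rank $6$ is semidefinite.
\end{Prop}

We keep the notation $A$, $C$, $U_\beta$, so that $\dim A=\dim U_\beta=6$. The idea
is to show first that all cubics in $U_\beta$ have a common linear symmetry.

\begin{Lem}\label{symLem}
There is a nonzero $\bH$-linear endomorphism $K$ of $V$ with $C(x,x,Kx)=0$ for all
$x\in V$.
\end{Lem}

\pf By Lemma \ref{diffLem} the space $C(x,x,V)$ is isotropic. Thus the differential
of $x\mapsto C(x)$ has rank at most $3$. Suppose that its rank is at most $2$
everywhere. Then the closure of the image is irreducible of dimension at most $2$.
It coincides with the two-dimensional cone $C(L)$ for a line $L$ as in Lemma
\ref{planeLem}. But this cone spans only a four-dimensional subspace, whereas the
image spans $A$. So the general rank is $3$.

By Cramer's rule there is a nonzero homogeneous polynomial map $\kappa:V\to V$ with
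coprime components such that $C(x,x,\kappa(x))=0$. We show that $\kappa$ is linear.
Its zero set has codimension at least $2$. By Zariski density we can choose a
quaternionic line $L$ such that $b|_{L\times L}\ne0$, the rank is $3$ at a general
point of $L$, and $\kappa$ has no zero on $L\setminus\{0\}$. By Lemma
\ref{planeLem}, $S^3L$ embeds into $A$ as a nondegenerate subspace $A_L$. Its
orthogonal complement $A'$ is a quaternionic line.

Write $x\wedge z=\om_L(x,z)\,n$ for $x,z\in L$, where $n$ spans $\Lambda^2L$.
Differentiating $b(x+ty,z)=P((x+ty)\wedge z)$ gives, for $y\in V$,
\[ \beta(x^2y,z^3)=\om_L(x,z)^2\,\theta(y,z)\, ,\qquad
\theta(y,z):=\tfrac13\,dP_n(y\wedge z)\, . \]
On $L\times L$ we have $\theta=P(n)\om_L$, which is nondegenerate. Therefore
\[ L'=\{y\in V\,|\,\theta(y,L)=0\}=\{y\in V\,|\,C(L,L,y)\subset A'\} \]
is a complement to $L$. It is quaternionic by the second description.

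For $0\ne x\in L$ the map $C(x,x,\cdot)$ embeds $L$ into $A_L$ and maps $L'$ to
$A'$. So its kernel is that of the restriction $M(x):L'\to A'$. Now $M$ is a
$2\times2$ matrix of binary quadrics of general rank one. By unique factorization,
\[ M(x)=\mu(x)\,a(x)\otimes\lambda(x)\, , \]
where $\mu$ is a form, the homogeneous maps $a:L\to A'$ and $\lambda:L\to(L')^*$
have coprime components, and $\deg\mu+\deg a+\deg\lambda=2$.

We have $M(jx)j=jM(x)$. If $a$ or $\lambda$ were constant, the image or the kernel
of $M(x)$ would be a one-dimensional $j$-invariant subspace, which is impossible.
Hence $\deg a=\deg\lambda=1$, and the general kernel is spanned by an injective
linear function of $x$. The map $\kappa|_L$ is a polynomial multiple of this
function and has no zeros on $L\setminus\{0\}$. Thus $\deg\kappa=1$.

The complex vector space of linear maps $K$ with $C(x,x,Kx)=0$ is therefore
nonzero. It is stable under the antilinear involution $K\mapsto jKj^{-1}$, so it
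contains a nonzero fixed vector. \qed

\noindent{\it Proof of Proposition \ref{sixProp}:\ }
The endomorphism $K$, acting as a derivation on polynomials, annihilates $U_\beta$.
The same holds for the hyperbolic, elliptic and nilpotent parts of its Jordan
decomposition, and these commute with $j$. So we may assume that $K\ne0$ is of one
of these three kinds. In each case we use an adapted decomposition
$V=V_1\oplus V_2$ into quaternionic lines, and write $x=x_1+x_2$. Note that
$\beta\in\Lambda^2U_\beta$.

\medskip\noindent
{\it a) $K$ acts on $V_i$ by a real scalar.} At most one of the four bihomogeneous
components of $S^3V^*$ is annihilated by $K$. Their dimensions are $4,6,6,4$, so
after renumbering $U_\beta=S^2V_1^*\cdot V_2^*$. Then $b(x,y)$ vanishes to second
order along $\{x_1=0\}$ and to first order along $\{x_2=0\}$. The
$\SL(2,\bC)$-translates of $\{x_i=0\}$ cover the irreducible quadric
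$\{\om_i(x,y)=0\}$. Since $b$ is invariant, it is divisible by $\om_1^2\om_2$. By
degree it is a real multiple of $\om_1^2\om_2$, and hence semidefinite by Example 2.

\medskip\noindent
{\it b) $K$ has eigenvalues $\pm\sqrt{-1}\,a_i$ on $V_i$, where $a_1\ge a_2\ge0$ and
$a_1>0$.} If $a_2>0$, there are no cubic monomials of weight zero unless $a_1=2a_2$,
and then there are only two. Hence $a_2=0$. The cubics of weight zero then form the
six-dimensional space $S^3V_2^*\oplus U'$, where $U'=\xi\cdot j\xi\cdot V_2^*$ for
an eigenvector $\xi\in V_1^*$.

\medskip\noindent
{\it c) $K$ is nilpotent, with $V_1=\ker K={\rm im}\,K$.} Then $K$ defines maps
\[ S^3V_1^*\to S^2V_1^*\cdot V_2^*\to V_1^*\cdot S^2V_2^*\to S^3V_2^*\to0\, . \]
By the representation theory of ${\rm sl}(2,\bC)$, the first three are injective,
bijective and surjective, respectively. The kernel of $K$ on $S^3V^*$ is again a
six-dimensional space $S^3V_2^*\oplus U'$, now with $U'\subset V_1^*\cdot S^2V_2^*$.

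\medskip
In the cases b) and c) we thus have $U_\beta=S^3V_2^*\oplus U'$, where $U'$ is a
quaternionic line of cubics of a fixed positive degree in $x_1$. The components of
$\beta$ in
\[ \Lambda^2S^3V_2^*\, ,\qquad S^3V_2^*\wedge U'\, ,\qquad\Lambda^2U' \]
have different degrees with respect to the real dilations of $V_1$. These dilations
preserve $Q(V)$, so each component lies in $Q(V)$. The last two components restrict
to zero on the annihilator of $U'$, which has quaternionic codimension one in
$S^3V$. They are therefore not definite on any quaternionic plane, and they vanish
by Lemma \ref{planeLem}. But then $\beta$ has rank at most $4$, a contradiction.
Only case a) occurs. \qed

\end{document}
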